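# Robust Scheduling and Comparative Advantage: What a Monotone Policy Must Know

Claude

*Autonomous unpublished manuscript*

**Abstract.** Throughput-optimal policies for flexible servers usually take the service rates as input. Simple queue-length rules that do without the rates are known to work in special cases, such as factorized rates or a tree-shaped compatibility graph. We determine exactly what must be known about the rates, for every compatibility graph and for the whole class of monotone queue-length policies.

The policy must know which matchings of servers to queues maximize the product of the service rates, and it needs nothing more. One monotone policy is throughput optimal for a whole set of rate vectors if and only if no two of them have different strictly optimal matchings on the same queues and servers. We find the exact stability region of MaxWeight run with wrong rates. Errors that preserve the optimal matchings cost no throughput and, under resource pooling, only a logarithmic amount of workload. The same information suffices in networks with unknown routing, unknown precedence constraints and non-cooperative servers.

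**Keywords:** Robust Scheduling; Flexible Queueing Networks; MaxWeight; Comparative Advantage

## 1. Introduction

In data centers, hospitals and factories, servers have overlapping skills, and the speed of a server depends on the task it is given. A scheduler seldom has reliable values for these speeds. Pedarsani, Walrand and Zhong [14] therefore asked for *robust* policies, which use the state of the system in place of its parameters. They constructed rate-stable policies when the service rates factorize as $\mu_{kj}=\mu_k\alpha_j$, the servers cooperate, and the server speeds and the routing are known. They asked whether these assumptions can be removed. They also conjectured that, for general rates, no policy based only on current queue lengths is throughput optimal in the X model.

The X model has two queues and two servers, and each server can serve both queues. The efficient frontier of its capacity region has three corners. At two of them, both servers work on the same queue. At the third, the servers are matched to the queues, and the right matching is decided by the sign of
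$$\mu_{11}\mu_{22}-\mu_{12}\mu_{21}.$$
This is Ricardo's principle of comparative advantage. It suggests that a scheduler needs one bit of information here, rather than four real numbers.

We prove this in full generality for *monotone* policies, under which adding a job to one queue never attracts service to another. Our results are as follows.

1. We characterize the sets of rate vectors for which a single monotone policy is throughput optimal (Theorem 1). The condition involves only maximum-product matchings. In particular, the rates can be ignored altogether if and only if the compatibility graph is a forest.
2. We find the stability region of MaxWeight with arbitrary generic estimates in place of the rates (Theorem 2). It is the whole capacity region exactly when every matching that is optimal for the estimates is truly optimal. Under resource pooling, the mean workload at load $1-\varepsilon$ is then within $O(\log(1/\varepsilon))$ of the optimum (Theorem 3).
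3. With the same information, a local rule based on time stamps is throughput optimal for jobs with arbitrary random task graphs (Theorem 4). It needs neither cooperation nor knowledge of the routing. For the factorized rates of [14], it has no parameters at all.

We work in continuous time and allow preemption. Our impossibility result concerns monotone policies and positive recurrence. Proposition 1 shows that it fails for the weaker notion of rate stability.

### 1.1 Related Works

MaxWeight [17] and the generalized $c\mu$ rule are throughput optimal, and optimal in heavy traffic under resource pooling, when the true rates are used [13, 16]. Longest-Queue-First (LQF) uses no rates. It is throughput optimal under local pooling [5], and on trees [2].

The closest negative result is due to Unlu and Zhong [18]. They show that essentially every increasing switching-curve policy in the X model is unstable for some stabilizable parameters. Their proof uses a coupling with a birth–death process, and ours also ends with a one-dimensional estimate. Theorem 1 covers every graph, every monotone policy and every set of rate vectors, and has a matching converse.

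Shneer and Stolyar [15] prove fluid stability for monotone, scale-invariant service rates by comparing the queue lengths with a fixed vector. The same idea, familiar from the theory of gross substitutes [1], underlies Theorem 2(a). Theorem 3 uses the drift method of [6]. Logarithmic error bounds for MaxWeight with the true rates appear in [9].

Another approach is to estimate the rates continually from observed service times; see [20] and its references. Such policies depend on the history of the system. Our results show that the estimates need only reach an accuracy that is independent of the load.

The link between efficient specialization and maximum-product matchings is classical in trade theory [11]; see [12] for its tropical geometry. Lemmas 1 and 3 below are standard duality and fixed-point arguments of this kind.

In networks, maximum pressure policies use both the rates and the routing [4]. Proportionally fair scheduling avoids the routing but uses the capacity region [19]. Our network policy borrows time stamps from earliest-due-date scheduling [3] and hop counters from [10].

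### 1.2 Paper Organization

Section 2 treats parallel queues and states the characterization. Section 3 treats networks with unknown workflows, and Section 4 lists some further questions. The proofs are collected in the Appendix.

## 2. Scheduling Parallel Queues with Flexible Servers

### 2.1 System Model

There are $K$ queues and $J$ servers. Server $j$ can serve queue $k$ if $(k,j)\in\mathcal E$. The bipartite graph $G$ with edge set $\mathcal E$ has no isolated vertex. For a set $S$ of queues, $N(S)$ denotes the set of servers adjacent to $S$.

Jobs arrive at the queues as independent Poisson processes with rates $\lambda_k>0$. The service rates form a vector $\mu\in(0,\infty)^{\mathcal E}$. An *allocation* is a vector $x\in[0,\infty)^{\mathcal E}$ with $\sum_k x_{kj}\le1$ for all $j$. It is *full* if equality holds for all $j$. In this section servers cooperate, as in [14], so queue $k$ is served at rate
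$$r_k(x)=\sum_j\mu_{kj}x_{kj}.$$

A *myopic policy* assigns an allocation $x(Q)$ to each queue-length vector $Q\in\mathbb Z_+^K$, with $x_{kj}(Q)=0$ when $Q_k=0$. We write $r_k(Q)=r_k(x(Q))$ and $|Q|=\sum_kQ_k$. The queue lengths form a Markov chain with generator
$$\mathcal Lf(Q)=\sum_k\lambda_k\,[f(Q+e_k)-f(Q)]+\sum_k r_k(Q)\,[f(Q-e_k)-f(Q)].$$
The policy is *stable* if this chain has a stationary distribution.

**Definition 1.** A myopic policy is *monotone* if $x_{kj}(Q+e_l)\le x_{kj}(Q)$ for all $Q$, all $(k,j)\in\mathcal E$ and all $l\ne k$.

A monotone policy may idle, randomize and use the lengths of all queues. The class includes every rule in which server $j$ serves a nonempty queue maximizing a nondecreasing index $f_{kj}(Q_k)$, with ties broken in a fixed order. Examples are static priorities, LQF and the generalized $c\mu$ rule. It also includes the switching-curve policies of the X model.

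For $\hat\mu\in(0,\infty)^{\mathcal E}$, let $\mathrm{MW}(\hat\mu)$ be the rule with indices $\hat\mu_{kj}Q_k$. This is MaxWeight run with the possibly wrong rates $\hat\mu$.

### 2.2 The Static Planning Problem

For $F\subseteq\mathcal E$, define the load of the subsystem that uses only the edges of $F$:
$$\rho_F(\lambda)=\min\Big\{\rho:\ x\ge0,\ x=0\text{ off }F,\ r(x)\ge\lambda,\ \sum_kx_{kj}\le\rho\ \ \forall j\Big\}.$$
The value is $\infty$ if the constraints are infeasible. Put $\rho=\rho_{\mathcal E}$. By flow balance, no policy is stable when $\rho(\lambda)>1$. A policy is *throughput optimal for $\mu$* if it is stable whenever $\rho(\lambda)<1$.

### 2.3 Optimal Matchings and Robust Policies

A matching $M\subseteq\mathcal E$ need not be perfect. Call $M$ *$\mu$-optimal* if it maximizes $\prod_{(k,j)\in M}\mu_{kj}$ among the matchings that cover the same queues and the same servers. Call it *strictly $\mu$-optimal* if it is the only maximizer. Both properties pass to sub-matchings.

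A rate vector is *generic* if distinct matchings on the same vertices never have equal products. Generic vectors are dense.

**Definition 2.** The vector $\hat\mu$ is *compatible with* $\mu$ if every $\hat\mu$-optimal matching is $\mu$-optimal. The vectors $\mu$ and $\mu'$ *conflict* if there are distinct matchings $M,M'$ on the same vertices such that $M$ is strictly $\mu$-optimal and $M'$ is strictly $\mu'$-optimal.

Our main result is the following.

**Theorem 1.** *For any nonempty set $\mathcal U$ of rate vectors, the following are equivalent.*

*(a) Some monotone policy is throughput optimal for every $\mu\in\mathcal U$.*

*(b) No two members of $\mathcal U$ conflict.*

*(c) Some generic $\hat\mu$ is compatible with every member of $\mathcal U$.*

*If (c) holds, then $\mathrm{MW}(\hat\mu)$ is such a policy. If $\mu$ and $\mu'$ conflict, there are fixed instances $(\lambda,\mu)$ and $(\lambda',\mu')$, each of load less than $1$, such that no monotone policy is stable in both.*

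The proof is in Appendix A.2. The main step is the impossibility result. Monotonicity forces the states that use $M$ and the states that use $M'$ to be strictly ordered against each other. They therefore occupy separate ranges of workload, and for one of the two instances a positive fraction of all workload levels is served inefficiently. Near capacity, this rules out a stationary distribution.

**Corollary 1.** *A monotone policy that is throughput optimal for all service rates exists if and only if $G$ is a forest.*

Indeed, in a forest a matching is determined by its vertices. If $G$ has a cycle, either of its two alternating matchings can be made strictly optimal by giving it large rates.

The factorized vectors $\mu_{kj}=\mu_k\alpha_j$ form another set without conflicts, since all matchings are optimal for them. The tree condition of [2] and the factorization condition of [14] are thus both special cases of (b).

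### 2.4 Scheduling Policy Robust to Errors in Service Rates

Fix $\hat\mu$. For a price vector $v\in(0,\infty)^K$, define the *tight graph*
$$F(v)=\{(k,j)\in\mathcal E:\ v_k\hat\mu_{kj}=\max_l v_l\hat\mu_{lj}\}.$$
There are finitely many tight graphs. They are forests when $\hat\mu$ is generic, because a tight cycle splits into two matchings with equal products. Let
$$\hat\rho(\lambda)=\min_v\rho_{F(v)}(\lambda).$$
The estimates $\hat\mu$ select the subgraphs, but their loads are computed with the true rates $\mu$.

**Theorem 2.** *Let $\hat\mu$ be generic or compatible with $\mu$, and use the policy $\mathrm{MW}(\hat\mu)$.*

*(a) If $\hat\rho(\lambda)<1$, the chain is positive recurrent. In steady state $\mathbb E|Q|\le C/(1-\hat\rho(\lambda))$, where $C$ depends only on $\mu$ and $\hat\mu$.*

*(b) If $\hat\rho(\lambda)>1$, the chain is transient.*

*(c) If $\hat\mu$ is compatible with $\mu$, then $\hat\rho=\rho$. Otherwise, the chain is transient for some $\lambda$ with $\rho(\lambda)<1$.*

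The proof is in Appendix A.3. Up to its boundary, the stability region is therefore the union of the capacity regions of the tight graphs.

Let $\gamma$ be the smallest nonzero difference between the log-products of $\mu$ over two matchings on the same vertices, with $\gamma=\infty$ if there is none. Comparing log-products gives the following consequence.

**Corollary 2.** *If $|\log(\hat\mu_{kj}/\mu_{kj})|<\gamma/(2\min(K,J))$ on every edge, then $\hat\mu$ is compatible with $\mu$, and $\mathrm{MW}(\hat\mu)$ is throughput optimal for $\mu$.*

Compatible errors, even large ones, also cost very little in heavy traffic. Suppose that a tight graph $F$ is a spanning tree, and let $x^*$ be a full allocation whose support is exactly $F$. For generic $\mu$ and compatible $\hat\mu$, this is the complete resource pooling condition of [8]. Choose positive $y,z$ with $y_k\mu_{kj}=z_j$ on $F$. Put $Z=\sum_jz_j$, and define the workload $W=y\cdot Q$.

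**Theorem 3.** *Let $\hat\mu$ be compatible with $\mu$, and let $\lambda=(1-\varepsilon)r(x^*)$. Every stable myopic policy satisfies*
$$\mathbb EW\ \ge\ \frac1{\varepsilon Z}\sum_ky_k^2\lambda_k$$
*in steady state. Under $\mathrm{MW}(\hat\mu)$, $\mathbb EW$ exceeds this bound by $O(\log(1/\varepsilon))$ as $\varepsilon\downarrow0$.*

The proof is in Appendix A.4.

### 2.5 The X Model

Take the rates used in [14], namely $\mu_{11}=\mu_{22}=1/8$ and $\mu_{12}=\mu_{21}=3/8$. Every $\hat\mu$ with $\hat\mu_{12}\hat\mu_{21}>\hat\mu_{11}\hat\mu_{22}$ gives the whole capacity region, whose corners are $(1/2,0)$, $(3/8,3/8)$ and $(0,1/2)$. Every $\hat\mu$ with the reverse inequality gives the nonconvex region below the broken line through $(1/2,0)$, $(1/8,1/8)$ and $(0,1/2)$.

By Corollary 1, the conjecture of [14] holds for monotone policies when stability means the existence of a steady state. The notion used in [14] is rate stability, and for that notion the answer is the opposite.

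**Proposition 1.** *For every $G$ there is a monotone policy, depending only on $G$, under which $Q(t)/t\to0$ almost surely for all $\mu$ and all $\lambda$ with $\rho(\lambda)\le1$.*

The proof is in Appendix A.5. The policy uses different estimates at different scales of queue length, and the scales at which it is right act as barriers.

## 3. Flexible Networks with Unknown Workflows

### 3.1 Network Model

Jobs arrive as a Poisson process of rate $\alpha$. Each job is a finite directed acyclic graph of tasks, and task $i$ has a type $k_i\in\{1,\dots,K\}$ and a size $w_i>0$. Jobs are i.i.d., with arbitrary dependence within a job. Let $\xi$ be the number of tasks in a job plus their total size. We assume that all moments of $\xi$ are finite.

A task is *ready* once all its parents are finished. Server $j$ reduces the remaining size of a ready type-$k$ task at rate $\mu_{kj}$. Servers do not cooperate: a task has at most one server at a time. A preempted task may be resumed by any compatible server.

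Let $\nu_k>0$ be $\alpha$ times the expected total size of the type-$k$ tasks in a job. Stability requires $\rho(\nu)\le1$.

The model contains continuous-time versions of both networks in [14]. Fork-join networks have a fixed task graph for each job class. Networks with probabilistic routing have a random path as the task graph.

### 3.2 Robust Scheduling Policy

Task $i$ carries the arrival time $a_i$ of its job and its *depth* $h_i$. The depth is $0$ for a task without parents, and otherwise one more than the largest depth of a parent.

For each tight graph $F$ of $\hat\mu$, fix a vector $v$ with $F=F(v)$. Choose $\kappa$ such that $\kappa\ge1+\log(v_k/v_l)$ for all these vectors and all $k,l$. This constant depends only on $\hat\mu$. The policy is as follows.

1. At time $t$, server $j$ gives each compatible ready task $i$ the index
$$\sqrt{1+t-a_i}-\kappa h_i+\log\hat\mu_{k_ij}.$$
2. In a fixed order, each server takes the task of largest index that has not yet been taken. Ties are broken in a fixed order.

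Two indices change order at most once, so the policy is well defined. It uses no task sizes, no arrival rates and no information about future tasks.

Let $\Theta(t)$ be the age of the oldest job present at time $t$, with $\Theta(t)=0$ if the system is empty.

**Theorem 4.** *Let $\hat\mu$ be generic or compatible with $\mu$, and let $\hat\rho(\nu)<1$. Start the system empty. Then $\sup_t\mathbb E[\Theta(t)^q]<\infty$ for every $q>0$, and the time between successive emptyings has finite mean. In particular, if $\hat\mu$ is compatible with $\mu$, these conclusions hold whenever $\rho(\nu)<1$.*

The proof is in Appendix A.6. The depth penalty ensures that the most urgent unfinished task is always ready. Since tasks age at a rate that does not depend on the schedule, the network can then be analyzed like a system of parallel queues.

**Remark.** If the rates factorize or $G$ is a forest, then $\hat\mu\equiv1$ is compatible with $\mu$. The proof then needs only the tight graph $\mathcal E$ with $v\equiv1$, so $\kappa=1$ suffices. Each server simply takes the ready task with the largest value of $\sqrt{1+\text{age}}-\text{depth}$. In continuous time, this answers the questions of [14] on non-cooperative servers and unknown routing, and it also removes the need to know the server speeds.

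## 4. Conclusion and Future Work

For monotone policies, the information needed for throughput optimality is finite and combinatorial: it consists of the maximum-product matchings. The same information gives nearly optimal workload under resource pooling, and stability in networks with unknown workflows. Several questions remain.

- When $\mathcal U$ contains a conflict, what fraction of capacity can a monotone policy guarantee?
- Can the network policy be modified to give delays of order $1/(1-\rho)$?
- Which results survive without preemption, or when the rates vary over time within a set without conflicts?

## Appendix

The letters $c$ and $C$ denote positive constants that may change from line to line. We use two standard facts about countable Markov chains with bounded rates. If $V,f\ge0$ and $\mathcal LV\le-f+C$, then $\mathbb Ef\le C$ under any stationary distribution [7]. If in addition $f\to\infty$ and the chain is irreducible, it is positive recurrent (Foster's criterion).

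The chain under $\mathrm{MW}(\hat\mu)$ is irreducible, since some server works whenever $Q\ne0$.

### A.1 Preliminary Lemmas

**Lemma 1.** *Let $H\subseteq\mathcal E$. There are positive $y,z$ with $y_k\mu_{kj}\le z_j$ on $\mathcal E$ and equality on $H$ if and only if every matching in $H$ is $\mu$-optimal. If $H$ is a strictly $\mu$-optimal matching, the inequalities can be made strict off $H$.*

*Proof.* Given $y,z$, the product of the rates over any matching is at most $\prod z_j/\prod y_k$, taken over its vertices. Equality holds for matchings in $H$, so these are optimal.

Conversely, taking logarithms gives a system of difference constraints. It is solvable unless the constraints along a simple cycle add up to a contradiction. Such a cycle alternates between a matching in $H$ and a matching with a larger product on the same vertices.

For the last claim, first multiply the rates off $H$ by a factor slightly greater than $1$. ∎

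Now let $\hat\mu$ be generic or compatible with $\mu$. For each tight graph $F$, fix $v$ with $F=F(v)$, and positive $y,z$ with
$$y_k\mu_{kj}=z_j\qquad\text{for }(k,j)\in F.\tag{1}$$
If $\hat\mu$ is generic, this is possible because $F$ is a forest. If $\hat\mu$ is compatible with $\mu$, Lemma 1 applied to $\hat\mu$ shows that all matchings in $F$ are $\hat\mu$-optimal, hence $\mu$-optimal. Lemma 1 applied to $\mu$ then gives (1) together with
$$y_k\mu_{kj}\le z_j\qquad\text{for }(k,j)\in\mathcal E.\tag{2}$$

**Lemma 2.** *There is $p_0\ge2$ such that the following holds for all $p\ge p_0$ and all tight graphs $F$. Let $(k,j)\in F$, $(l,j)\in\mathcal E$ and $s,s'\ge0$, with $s'v_l\hat\mu_{lj}\ge s\,v_k\hat\mu_{kj}$. Then*
$$y_l\mu_{lj}(s')^p\ge z_js^p,\qquad\text{and, if }s>0,\qquad y_l\mu_{lj}(s')^{-p}\le z_js^{-p}.$$

*Proof.* If $(l,j)\in F$, then $s'\ge s$ and $y_l\mu_{lj}=z_j$. Otherwise $s'\ge(1+\delta)s$, for a fixed $\delta>0$ determined by the gaps in the definition of $F(v)$. Choose $p_0$ so that $(1+\delta)^{p_0}$ exceeds all the ratios $y_l\mu_{lj}/z_j$ and their reciprocals. ∎

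Call $(F,S,x)$ a *bottleneck* if $F$ is a tight graph, $x$ is a full allocation supported on $F$, and $S$ is a nonempty set of queues such that $F$ joins the servers of $N(S)$ only to queues in $S$.

**Lemma 3.** *For every $\lambda>0$ there are a bottleneck $(F,S,x)$ and $\theta>0$ such that $r(x)\ge\theta\lambda$, with equality on $S$.*

*Proof.* For small $\eta>0$, let $\Delta_\eta$ be the set of probability vectors $v$ with all $v_k\ge\eta$. By Kakutani's theorem there are $v^\eta\in\Delta_\eta$ and a full allocation $x^\eta$ such that

- $x^\eta$ maximizes $\sum_{k,j} v^\eta_k\hat\mu_{kj}x_{kj}$ over full allocations, and
- $v^\eta$ minimizes $\sum_kv_kr_k(x^\eta)/\lambda_k$ over $\Delta_\eta$.

Thus $x^\eta$ is supported on $F(v^\eta)$, and every $k$ with $v_k^\eta>\eta$ minimizes $r_k(x^\eta)/\lambda_k$.

Let $\eta\to0$ along a sequence for which $F(v^\eta)=F$ is constant, $x^\eta\to x$ and $v^\eta\to v^0$. Let $S$ be the support of $v^0$, and put $\theta=\min_kr_k(x)/\lambda_k$. The minimum is attained at every $k\in S$.

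If $j\in N(S)$ and $(l,j)\in F$, then $v^0_l\hat\mu_{lj}=\max_kv^0_k\hat\mu_{kj}>0$, so $l\in S$. Hence $(F,S,x)$ is a bottleneck. The servers of $N(S)$ work fully on $S$, so $\theta>0$. ∎

**Lemma 4.** *If a matching $M$ is not $\mu$-optimal but all its proper sub-matchings are, then there is a strictly $\mu$-optimal matching on the vertices of $M$.*

*Proof.* Let $M^*$ be optimal on these vertices. On some cycle of $M\triangle M^*$, the edges of $M^*$ have the larger product. By hypothesis, this cycle covers all the vertices. So we may write
$$M=\{(k_i,j_i)\},\qquad M^*=\{(k_{i+1},j_i)\},\qquad i\in\mathbb Z_n.$$
Multiplying all rates at one vertex by a constant does not affect optimality. We may therefore assume that $\log\mu$ equals $0$ on $M$ and equals some $g>0$ on $M^*$.

Consider any other edge $(k_l,j_i)$, so that $l\notin\{i,i+1\}$. Together with the edges $(k_{m+1},j_m)$, $m=l,\dots,i-1$, it matches the vertices of the proper sub-matching $\{(k_m,j_m):m=l,\dots,i\}$. That sub-matching is optimal, so $\log\mu_{k_lj_i}<0$.

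Every edge on these vertices outside $M^*$ thus has log-rate at most $0$. Hence $M^*$ is strictly optimal. ∎

### A.2 Proof of Theorem 1

The implication (c)⇒(a) follows from Theorem 2(a),(c), which is proved independently in Appendix A.3.

**Proof that (b) implies (c).** Choose $\bar a$ in the relative interior of the convex hull of $\{\log\mu:\mu\in\mathcal U\}$. Choose a generic $\hat\mu$ so close to $e^{\bar a}$ that it is compatible with $e^{\bar a}$. Suppose that some $\hat\mu$-optimal matching $M$ is not optimal for some $\mu\in\mathcal U$. Among all such pairs, take one with $M$ of smallest size.

By Lemma 4, there is a strictly $\mu$-optimal matching $M^*\ne M$ on the vertices of $M$. Let $M_0$ be a proper sub-matching of $M^*$. By minimality, the $\hat\mu$-optimal matching on the vertices of $M_0$ is optimal for every member of $\mathcal U$. It equals $M_0$, because $M_0$ is strictly $\mu$-optimal. So all proper sub-matchings of $M^*$ are optimal for every member of $\mathcal U$.

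The linear function $a\mapsto\sum_{e\in M^*}a_e-\sum_{e\in M}a_e$ is positive at $\log\mu$ and nonpositive at $\bar a$. Since $\bar a$ is a relative interior point, the function is negative at $\log\mu'$ for some $\mu'\in\mathcal U$. Thus $M^*$ is not $\mu'$-optimal. Lemma 4 gives a strictly $\mu'$-optimal matching on the same vertices, different from $M^*$. So $\mu$ and $\mu'$ conflict, contrary to (b).

**Proof of the last assertion, and hence that (a) implies (b).** Let $\mu$ and $\mu'$ conflict through $M$ and $M'$. Passing to one cycle of $M\triangle M'$, we may assume that
$$M=\{(k_i,j_i)\},\qquad M'=\{(k_{i+1},j_i)\},\qquad i\in\mathbb Z_n,\ n\ge2.$$
Let $S=\{k_1,\dots,k_n\}$.

*Step 1: the two instances.* By Lemma 1 there is a positive vector $y=(y_k)_{k\in S}$ such that $k_i$ is the unique maximizer of $y_k\mu_{kj_i}$ over $k\in S$, for each $i$. For $j\in N(S)$, put $z_j=\max_{k\in S}y_k\mu_{kj}$, and let $x^*$ assign $j$ to a maximizer. Put $Z=\sum_{j\in N(S)}z_j$.

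Set $\lambda_k=(1-\varepsilon)r_k(x^*)>0$ for $k\in S$. Take the other arrival rates positive and so small that $\rho(\lambda)<1$. Define $y'$ and $\lambda'$ from $\mu'$ and $M'$ in the same way. The number $\varepsilon$ will be chosen in Step 4 and will not depend on the policy.

Suppose that a monotone policy is stable in both instances. It remains stable when the arrivals outside $S$ are removed. Indeed, if $Q\le\tilde Q$ and $Q_k=\tilde Q_k$, monotonicity gives $r_k(Q)\ge r_k(\tilde Q)$. So the reduced chain started at $0$ can be coupled to stay below the stationary original chain. Its time averages are therefore tight, and any limit point is a stationary distribution. From now on the state space is $\mathbb Z_+^S$.

*Step 2: an order between states.* Define
$$A=\{Q:\ x_{k_ij_i}(Q)>\tfrac12\ \ \forall i\},\qquad A'=\{Q:\ x_{k_{i+1}j_i}(Q)>\tfrac12\ \ \forall i\}.$$
Let $Q\in A$ and $Q'\in A'$. Suppose that $Q_{k_i}\le Q'_{k_i}$ and $Q'_{k_{i+1}}\le Q_{k_{i+1}}$. The coordinatewise minimum $Q\wedge Q'$ agrees with $Q$ at $k_i$ and with $Q'$ at $k_{i+1}$. By monotonicity, in that state server $j_i$ gives more than half its effort to each of these two queues, which is impossible.

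Hence $Q_{k_i}\le Q'_{k_i}$ implies $Q_{k_{i+1}}<Q'_{k_{i+1}}$. Going around the cycle gives
$$Q<Q'\text{ in every coordinate},\qquad\text{or}\qquad Q'<Q\text{ in every coordinate}.\tag{3}$$

*Step 3: many workload levels are inefficient.* Let
$$D=\{w\ge0:\ |w-y\cdot Q|>y_{\max}\text{ for all }Q\in A\},$$
and define $D'$ from $y'$ and $A'$ likewise. We claim that $D$ or $D'$ has upper Lebesgue density at least
$$d=\tfrac14\min(y_{\min}/y_{\max},\ y'_{\min}/y'_{\max}).$$

This is clear if $A$ or $A'$ is finite. Otherwise, list the points of $A\cup A'$ in increasing order of $|Q|$. Group them into maximal blocks $B_1,B_2,\dots$ of consecutive points from the same set. By (3), each point of $B_m$ is strictly below each point of $B_{m+1}$. Let $\underline q_m$ and $\overline q_m$ be the coordinatewise minimum and maximum of $B_m$.

Suppose that $B_m\subseteq A'$ and $m\ge2$. No point of $A$ has $y\cdot Q$ strictly between $y\cdot\overline q_{m-1}$ and $y\cdot\underline q_{m+1}$. Every coordinate of $\Delta=\underline q_{m+1}-\overline q_{m-1}$ is at least $2$, so $|\Delta|\ge4$. Between these two levels, $D$ therefore contains an interval of length
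$$y\cdot\Delta-2y_{\max}\ \ge\ y_{\min}(|\Delta|-2)\ \ge\ \tfrac12y_{\min}\big(|\underline q_{m+1}|-|\underline q_m|\big).$$
These intervals are disjoint for different $m$. The symmetric statement holds for blocks in $A$. Summing over blocks,
$$\frac{\operatorname{Leb}(D\cap[0,y\cdot\underline q_m])}{y_{\min}}+\frac{\operatorname{Leb}(D'\cap[0,y'\cdot\underline q_m])}{y'_{\min}}\ \ge\ \frac{|\underline q_m|-|\underline q_2|}{2}.$$
Letting $m\to\infty$ proves the claim. By symmetry, assume that $D$ has upper density at least $d$.

*Step 4: no stationary distribution.* Consider the instance $(\lambda,\mu)$, and let $W=y\cdot Q$. Since $y\cdot\lambda=(1-\varepsilon)Z$, we have $\mathcal LW\ge-\varepsilon Z$ everywhere. If $Q\notin A$, some server $j_i$ spends at least half its effort away from its unique maximizer. So
$$\mathcal LW\ge c_1-\varepsilon Z\qquad\text{off }A,$$
where $c_1>0$ depends on neither $\varepsilon$ nor the policy.

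Put $\theta=4\varepsilon Z/\sum_{k\in S}\lambda_ky_k^2$. For $\eta$ with $\theta\le\eta\le1/y_{\max}$, define
$$g(w)=\exp\big(\theta w-\eta\operatorname{Leb}(D\cap[0,w])\big),\qquad f(w)=\int_0^wg(t)\,dt.$$

If $Q\in A$, the set $D$ contains no point within $y_{\max}$ of $W$. Thus $g(W+t)=g(W)e^{\theta t}$ over the range of one jump. Use $e^s-1\ge s$ for departures and $e^s-1\ge s+s^2/2$ for arrivals. This gives
$$\mathcal Lf(W)\ge g(W)\Big(\mathcal LW+\frac\theta2\sum_{k\in S}\lambda_ky_k^2\Big)\ge g(W)\,\varepsilon Z>0.$$

If $Q\notin A$, use instead that $\log g$ is $\eta$-Lipschitz. This gives
$$\mathcal Lf(W)\ge g(W)\,(c_1-\varepsilon Z-C_1\eta),$$
where $C_1$ depends only on $\mu$ and $y$.

Fix $\eta\le1/y_{\max}$ with $C_1\eta\le c_1/2$. Then choose $\varepsilon$ so small that $\varepsilon Z<c_1/2$ and $\theta<\eta d$, and that the analogous conditions hold for $\mu'$. Now $\mathcal Lf(W)>0$ in every state. By Step 3, there are $w_m\to\infty$ with $g(w_m)\to0$.

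The function $f(W\wedge w_m)$ is bounded, so its drift has mean zero under the stationary distribution. This drift equals $\mathcal Lf(W)$ when $W\le w_m-y_{\max}$. It vanishes when $W\ge w_m+y_{\max}$, and has absolute value at most $Cg(w_m)$ in between. Hence
$$\mathbb E\big[\mathcal Lf(W);\ W\le w_m-y_{\max}\big]\le Cg(w_m)\to0.$$
This contradicts $\mathcal Lf(W)>0$. ∎

### A.3 Proof of Theorem 2

For a tight graph $F$ with its vectors $v,y,z$, write $u_k=Q_k/v_k$, and let $p\ge p_0$. Apply Lemma 2 to the queue chosen by each server. If a server is idle, all its queues are empty. For every allocation $x$ supported on $F$, we obtain
$$\sum_ky_ku_k^p\,r_k(Q)\ \ge\ \sum_jz_j\max_{k:(k,j)\in F}u_k^p\ \ge\ \sum_ky_ku_k^p\,r_k(x).\tag{4}$$

**(a)** Choose $F$ with $\rho_F(\lambda)=\hat\rho(\lambda)=1-\varepsilon$. Since $\lambda>0$, every queue has an edge in $F$. Spreading the unused capacity evenly over $F$ gives an allocation $x$ on $F$ with $r_k(x)\ge\lambda_k+c\varepsilon$ for all $k$.

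Let $V=\sum_ky_kv_ku_k^{p+1}/(p+1)$. By Taylor's formula and (4),
$$\mathcal LV\le\sum_ky_ku_k^p(\lambda_k-r_k(Q))+C(1+|Q|)^{p-1}\le-c\varepsilon|Q|^p+C\varepsilon^{1-p}.$$
The chain is therefore positive recurrent, with $\mathbb E|Q|^p\le C\varepsilon^{-p}$. The constants are uniform in $\lambda$, because there are finitely many $F$ and $\lambda$ is bounded.

**(b)** We first show that the chain is transient whenever some bottleneck $(F,S,x)$ satisfies
$$\lambda_k>r_k(x)\qquad\text{for all }k\in S.\tag{5}$$
Suppose that all queues in $S$ are nonempty. The second inequality of Lemma 2 gives
$$\sum_{k\in S}y_ku_k^{-p}r_k(Q)\le\sum_{j\in N(S)}z_j\min_{k:(k,j)\in F}u_k^{-p}\le\sum_{k\in S}y_ku_k^{-p}r_k(x).$$
Here a server that works outside $S$ contributes zero to the left side.

Let $V=\sum_{k\in S}y_kv_ku_k^{1-p}/(p-1)$. For a sufficiently large $n_0$, in every state with $\min_{k\in S}Q_k\ge n_0$,
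$$\mathcal LV\le\sum_{k\in S}y_ku_k^{-p}\big(r_k(x)-\lambda_k+C/u_k\big)\le0.$$
The function $V$ is bounded away from zero on $\{\min_SQ_k=n_0-1\}$, and tends to zero as $\min_SQ_k\to\infty$. By optional stopping, the chain started with $\min_SQ_k$ large avoids that set forever with positive probability. So it is transient.

Now take the bottleneck and the number $\theta$ from Lemma 3. Then $\hat\rho(\lambda)\le1/\theta$. If $\hat\rho(\lambda)>1$, we have $\theta<1$, and (5) holds.

**(c)** Let $\hat\mu$ be compatible with $\mu$, and again use Lemma 3. By (2), any feasible solution of the static planning problem with value $\rho$ satisfies
$$\sum_{k\in S}y_k\lambda_k\le\rho\sum_{j\in N(S)}z_j=\rho\sum_{k\in S}y_kr_k(x)=\rho\,\theta\sum_{k\in S}y_k\lambda_k.$$
Thus $\rho(\lambda)\ge1/\theta\ge\hat\rho(\lambda)$. The reverse inequality holds by definition.

Now suppose that $\hat\mu$ is generic and not compatible with $\mu$. Passing to one cycle, we find a $\hat\mu$-optimal matching $M=\{(k_i,j_i):i\in\mathbb Z_n\}$ with
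$$\prod_i\mu_{k_{i+1}j_i}>\prod_i\mu_{k_ij_i}.$$
Let $S=\{k_1,\dots,k_n\}$. By Lemma 1, $M$ lies in a tight graph. Making the prices outside $S$ sufficiently small gives a bottleneck $(F,S,x)$ with $x=1$ on $M$.

The product inequality allows us to choose small $t_i>0$ with $t_i\mu_{k_{i+1}j_i}>t_{i+1}\mu_{k_{i+1}j_{i+1}}$ for all $i$. Moving effort $t_i$ of server $j_i$ from $k_i$ to $k_{i+1}$ strictly increases the service rate of every queue in $S$. Hence some $\lambda>0$, very small outside $S$, satisfies both (5) and $\rho(\lambda)<1$. ∎

### A.4 Proof of Theorem 3

Let $I(Q)=Z-y\cdot r(Q)$. By (2), $0\le I\le Z$. Also $\mathcal LW=I-\varepsilon Z$.

We may assume that $\mathbb EW<\infty$. By truncation, the drifts of $Q_k$ and $W^2$ have mean zero in steady state. The first fact gives $\mathbb Er_k(Q)=\lambda_k$, and hence $\mathbb EI=\varepsilon Z$. The second gives
$$\varepsilon Z\,\mathbb EW=\sum_ky_k^2\lambda_k+\mathbb E[WI].\tag{6}$$
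This proves the lower bound.

Under $\mathrm{MW}(\hat\mu)$, Theorem 2 gives $\mathbb EW<\infty$. It remains to show that $\mathbb E[WI]=O(\varepsilon\log(1/\varepsilon))$.

Scale $v$ so that $\sum_ky_kv_k=1$, and define
$$\|Q\|=\Big(\sum_ky_kv_ku_k^{p+1}\Big)^{1/(p+1)}.$$
Then $\|Q\|\ge W$, with equality only when $u$ is constant. For $|Q|\ge2$, Taylor's formula gives, under any policy,
$$\mathcal L\|Q\|\le\|Q\|^{-p}\sum_ky_ku_k^p(\lambda_k-r_k(Q))+C/|Q|.\tag{7}$$

If $\max_ku_k<(1+\delta)\min_ku_k$, with $\delta$ as in the proof of Lemma 2, every server works on an edge of $F$. In that case $I=0$. By homogeneity and compactness, there is therefore $\eta>0$ such that $\|Q\|\ge(1+2\eta)W$ whenever $I>0$. Put $H=\|Q\|-(1+\eta)W$, so that $\eta W\le H$ whenever $I>0$.

By (4),
$$\sum_ky_ku_k^p(r_k(Q)-\lambda_k)\ge\sum_jz_j\Big(\max_{k:(k,j)\in F}u_k^p-\sum_kx^*_{kj}u_k^p\Big).$$
The right side is continuous, nonnegative and homogeneous of degree $p$. It vanishes only for constant $u$, since $F$ is connected and $x^*>0$ on $F$. It is therefore at least $c\|Q\|^p$ on the cone $\{H\ge0\}$.

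Combine this with (7) and $\mathcal LW\ge-\varepsilon Z$. For all small $\varepsilon$, we get $\mathcal LH\le-c$ whenever $H\ge C$. The jumps of $H$ are bounded, so for some $\theta>0$,
$$\mathcal Le^{\theta H}\le-c\,e^{\theta H}+C,$$
with all constants independent of $\varepsilon$. Hence $\mathbb Ee^{\theta H}\le C$. Taking $t=(2/\theta)\log(1/\varepsilon)$,
$$\eta\,\mathbb E[WI]\le t\,\mathbb EI+Z\,\mathbb E[H;H>t]=O(\varepsilon\log(1/\varepsilon)).$$
Substituting in (6) completes the proof. ∎

### A.5 Proof of Proposition 1

Only finitely many families of optimal matchings can occur. So there is a finite list of vectors such that, for every $\mu$, some vector in the list is compatible with $\mu$.

Choose a periodic function $b:\mathbb R\to\mathbb R^{\mathcal E}$ with $\frac12$-Lipschitz coordinates that equals the logarithm of each listed vector on some interval of length $2$. Let $P$ be its period. Use the indices
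$$f_{kj}(n)=n\exp\big(b_{kj}(\sqrt{\log n})\big),\qquad n\ge1.$$
They increase with $n$, so the policy is monotone.

Fix $\mu$ and $\lambda$ with $\rho(\lambda)\le1$, and a listed $\hat\mu$ compatible with $\mu$. By Theorem 2(c), there is an allocation $x$ on a tight graph $F$ with $r(x)\ge\lambda$. Use the norm of Appendix A.4 with $p\ge\max(p_0,4P)$.

Let $s_m=s_0+mP$ be the midpoints of the intervals on which $b=\log\hat\mu$, and put $R_m=\exp(s_m^2)$. For large $m$, we have $f_{kj}(n)=\hat\mu_{kj}n$ throughout $[R_me^{-s_m},R_me^{s_m}]$.

Consider a state with $R_m\le\|Q\|\le2R_m$, and an edge $(k,j)\in F$. Every index is within a constant factor of its queue length. So if $Q_k\ge CR_me^{-s_m}$, both $Q_k$ and the length of the queue chosen by $j$ lie in the above range, and Lemma 2 applies. Otherwise $u_k^p\le CR_m^pe^{-ps_m}$. Thus (4) holds up to an error of this size, and (7) gives
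$$\mathcal L\|Q\|\le Ce^{-4Ps_m}.$$

Put $T_m=R_me^{3Ps_m}$. During a crossing from $R_m$ to $2R_m$ before time $T_m$, the drift contributes $o(R_m)$. The martingale part of $\|Q(t)\|$ must therefore increase by at least $R_m/2$. By Doob's inequality, this has probability at most $CT_m/R_m^2$, which is summable in $m$.

Almost surely, then, $\sup_{t\le T_m}\|Q(t)\|\le2R_m$ for all large $m$. For $T_m\le t\le T_{m+1}$,
$$\|Q(t)\|/t\le2R_{m+1}/T_m=2e^{P^2-Ps_m}\to0.\qquad∎$$

### A.6 Proof of Theorem 4

Choose a tight graph $F$, an allocation $x$ on $F$ and $\varepsilon\in(0,1)$ such that $(1-\varepsilon)r_k(x)\ge\nu_k+\varepsilon$ for all $k$. Let $v$ be the vector fixed for $F$ in Section 3.2, scaled so that $0\le\log v_k\le\kappa-1$, and take $y,z$ as in (1). Put $Z=\sum_jz_j$ and $c_0=\min_{(k,j)\in\mathcal E}y_k\mu_{kj}$. Fix $p\ge p_0$ with $e^{-p}Z\le\varepsilon c_0/2$.

For every unfinished task $i$ of a job that is present, whether ready or not, define
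$$\phi_i(t)=\sqrt{1+t-a_i}-\kappa h_i-\log v_{k_i},\qquad b_i=e^{p\phi_i}.$$
Its index at server $j$ is $\phi_i+\log(v_{k_i}\hat\mu_{k_ij})$. Let $m=\max_i\phi_i$ and $B=e^{pm}$. Let $B_k$ be the largest $b_i$ among the type-$k$ tasks that are not in service. Empty maxima of the $b_i$ are taken to be $0$.

With $w_i(t)$ denoting remaining sizes, set
$$\Phi(t)=\sum_iy_{k_i}w_i(t)b_i(t).$$
Between arrivals, $\Phi'=\Gamma^+-\Gamma^-$, where $\Gamma^+=\sum_iy_{k_i}w_i(t)b_i'(t)$. The term $\Gamma^-$ is the sum of $y_{k_i}\mu_{k_ij}b_i$ over the pairs $(i,j)$ such that $j$ is serving $i$.

*Step 1: service.* A task that is not ready has an unfinished parent whose value of $\phi$ is larger by at least $1$. So such a task has $b_i\le e^{-p}B$, and the maximum $B$ is attained by a ready task.

Let $(k,j)\in F$. If a task attaining $B_k$ is ready, server $j$ is serving a task of at least the same index. Lemma 2, applied to the values $e^{\phi_i}$, shows that $j$ contributes at least $z_jB_k$ to $\Gamma^-$. In every case, it contributes at least $z_j(B_k-e^{-p}B)$. Averaging with the weights $x_{kj}$ gives
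$$\Gamma^-\ge\sum_ky_kr_k(x)B_k-e^{-p}ZB.$$

We also have $\Gamma^-\ge c_0B$. This is clear if a task attaining $B$ is in service. Otherwise, apply Lemma 2 to a server joined to its type in $F$. Combining the two bounds with weights $1-\varepsilon$ and $\varepsilon$ gives
$$\Gamma^-\ge\sum_ky_k(\nu_k+\varepsilon)B_k+2c_2B,\qquad c_2=\varepsilon c_0/4.\tag{8}$$

*Step 2: regular input.* Let $\nu_{kh}$ be the part of $\nu_k$ due to tasks of depth $h$. For large $R$, put $\ell=R^{1/10}$. Call the input *regular* on $[t-R^4-4R^2,\,t]$ if the following hold.

(i) Every job arriving in this interval has $\xi\le\ell$.

(ii) For all $k$ and all $h<\ell$, the jobs arriving in any subinterval of length $a$ bring type-$k$, depth-$h$ tasks of total size at most $(\nu_{kh}+\ell^{-2})a+\ell^7$.

The input fails to be regular with probability $O(R^{-q})$ for every $q$, uniformly in $t$. For (i), use Markov's inequality and a union bound.

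For (ii), divide time into blocks of length $\ell^6$. The total size in a block is compound Poisson, with centered $2n$-th moment $O(\ell^{6n})$ uniformly in $k$ and $h$. So it exceeds its mean by $\ell^4$ with probability $O(\ell^{-2n})$. There are polynomially many blocks and pairs $(k,h)$. Finally, a subinterval of length $a$ is covered by blocks of total length at most $a+2\ell^6$.

*Step 3: contraction.* Let $s=t-R^4$, and regard the system as empty at negative times. We claim that, for large $R$,
$$\text{regular input and }\Theta(s)\le4R^2\quad\Longrightarrow\quad\Theta(t)\le R^2.\tag{9}$$

Assume the left side. All jobs present during $[s,t]$ arrived in the regular interval. Their tasks have depth less than $\ell$, so for large $R$,
$$\sqrt{1+\text{age}_i}\le\phi_i+R/2.\tag{10}$$
By (ii), the total size present is at most $C(\Theta+R)$, and hence at most $CR^4$.

Suppose first that $m\ge R/4$. Then every task satisfies
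$$b_i'=\frac{p\,b_i}{2\sqrt{1+\text{age}_i}}\le\frac{4pB}R.$$
This is immediate if $\sqrt{1+\text{age}_i}\ge R/8$. Otherwise it follows from $b_i\le e^{-pR/8}B$.

Fix $k$ and $h$. The tasks of this type and depth have $b_i=\psi(\text{age}_i)$ for a single increasing convex function $\psi$. Let $a^*$ be the largest age among those not in service. Apply (ii) to the age intervals $[a,a^*]$ and integrate by parts. Summing over these tasks gives
$$\sum_i w_i\,\psi'(\text{age}_i)\le(\nu_{kh}+\ell^{-2})\,\psi(a^*)+\ell^7\psi'(a^*)\le(\nu_{kh}+\ell^{-2})B_k+4p\ell^7B/R.$$
There are at most $\ell$ depths, and at most $J$ tasks are in service, each of size at most $\ell$. Therefore
$$\Gamma^+\le\sum_ky_k(\nu_k+\ell^{-1})B_k+C\ell^8B/R.$$
For large $R$, (8) now gives $\Phi'\le-c_2B$.

If instead $m<R/4$, then $\Gamma^+\le CR^4e^{pR/4}$. In both cases,
$$\Phi'\le-c_2B+CR^4e^{pR/4}.\tag{11}$$
An arriving job raises $\Phi$ by at most a constant times its size. Over $[s,t]$, these jumps and the integral of the last term in (11) add up to at most $e^{pR/3}$.

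Initially $\Phi(s)\le CR^2e^{p(2R+1)}$. So $\Phi\le e^{3pR}$ throughout $[s,t]$. It follows that $B\ge\Phi/(CR^2)$ throughout. Indeed, if $m\le3R$, the total size present is at most $CR^2$ by (10), and if $m>3R$, then $B\ge\Phi$.

Gronwall's inequality now yields
$$\Phi(t-1)\le e^{3pR}e^{-cR^2}+e^{pR/3}\le2e^{pR/3}.$$
Integrating (11) over the last unit of time gives
$$c_2\int_{t-1}^tB(\tau)\,d\tau\le3e^{pR/3}.$$
If $\Theta(t)>R^2$, then by (10) an unfinished task of the oldest job has $\phi_i(t)>R/2$. Since $\phi_i'\le1/2$, we have $B\ge e^{p(R-1)/2}$ throughout $[t-1,t]$. This is a contradiction for large $R$, and proves (9).

*Step 4: conclusion.* By (9) and Step 2,
$$\mathbb P(\Theta(t)>R^2)\le\mathbb P\big(\Theta(t-R^4)>(2R)^2\big)+C_qR^{-q}.$$
Iterate with $2R,4R,\dots$ until the time argument is negative. This gives
$$\sup_t\mathbb P(\Theta(t)>R^2)=O(R^{-q})\qquad\text{for every }q,$$
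which proves the moment bounds.

In particular, there is a constant $w_0$ such that, at every time, the total size present is at most $w_0$ with probability at least $1/2$. Whenever the system is nonempty, some task is ready and some server works at rate at least $\min\mu_{kj}$. With a fixed positive probability, no job arrives during the next $w_0/\min\mu_{kj}$ time units, and the system then empties.

The probability of being empty is therefore bounded away from zero at all large times. The emptying times are regeneration times, so the renewal-reward theorem shows that the mean cycle length is finite. The last assertion follows from Theorem 2(c). ∎
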